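\documentclass[reqno,a4paper,11pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem-a}{Theorem A}

\begin{document}

\title[A short proof of the Lev--Olevskii theorem]
{Cyclic vectors and lacunary sums:\\
a short proof of the Lev--Olevskii theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
N.\ Lev and A.\ Olevskii proved that for $1<p<2$ the zeros of the Fourier
transform do not determine whether a vector is cyclic in $\ell^p(\Z)$.
We give a short elementary proof. It yields one example which serves all
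$1<p<2$ at once.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
A vector $\cc=\{c_n\}$ is \emph{cyclic} in $\ell^p(\Z)$ if its translates
span a dense subspace. We consider vectors $\cc\in\ell^1(\Z)$, for which
the Fourier transform
\[
\ft{\cc}(t)=\sum_{n\in\Z}c_n e^{int}
\]
is a continuous function on the circle $\T=\R/2\pi\Z$.

\begin{theorem-a}[Wiener \cite{wiener}]
Such a vector is cyclic in $\ell^1(\Z)$ exactly when the zero set of
$\ft{\cc}$ is empty, and in $\ell^2(\Z)$ exactly when this set has
measure zero.
\end{theorem-a}

Wiener expected the zero set to decide the matter for $1<p<2$ as well.
By the work of Beurling \cite{beurling}, Pollard \cite{pollard} and Herz
\cite{herz}, it does so when $\ft{\cc}$ satisfies a H\"older condition.
Lev and Olevskii showed that in general it does not.

\begin{theorem}[\cite{lo:wiener}]
\label{thm:main}
For every $1<p<2$ there is a compact set $K\subset\T$ such that:
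\begin{enumerate}
\item[(a)]
no vector $\cc$ with $\ft{\cc}=0$ on $K$, and with
$\sum|c_n|\,|n|^\eps<\infty$ for some $\eps>0$, is cyclic in $\ell^p(\Z)$;
\item[(b)]
some vector $\cc\in\ell^1(\Z)$ with $\ft{\cc}=0$ on $K$ is cyclic in
$\ell^p(\Z)$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a short proof of Theorem
\ref{thm:main}. Our set $K$ and our cyclic vector will not depend on $p$.
This gives the following statement, which is noted in
\cite[Section 5]{lo:wiener} for $p$ bounded away from $2$.

\begin{corollary}
\label{cor:main}
There are two vectors in $\ell^1(\Z)$ whose Fourier transforms have the
same zeros, such that the first is cyclic in $\ell^p(\Z)$ for all $1<p<2$,
and the second for none of these $p$.
\end{corollary}

\subsection{}
The proof in \cite{lo:wiener} grew out of the work of Piatetski-Shapiro
\cite{piatetski}, K\"orner \cite{korner}, Kaufman \cite{kaufman} and Kahane
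\cite[pp.\ 213--216]{kahane-salem} on sets of uniqueness; see
\cite{lo:piatetski, lo:generators, lev} for its earlier stages. It has two
parts. The first constructs a Helson set carrying a non-zero distribution
with Fourier coefficients in $\ell^q$, $q=p/(p-1)$. This uses Riesz-type
products built from Shapiro--Rudin polynomials, a Bernstein inequality for
almost multiplicative systems, and a quantitative extrapolation lemma. The
second finds a cyclic vector vanishing on the Helson set, by an extension
theorem and Baire category. We know of no other proof in the literature.

\subsection{}
Here the cyclic vector is constructed directly, as a lacunary series, and
$K$ is its zero set. Riesz products, probability estimates and Helson sets
are not needed.

\begin{theorem}
\label{thm:construction}
There is a vector $\cc\in\ell^1(\Z)$, cyclic in $\ell^p(\Z)$ for every
$1<p<\infty$, such that the zero set of $g=\ft{\cc}$ supports a non-zero
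distribution $S$ with $\ft{S}\in\ell^q$ for every $q>2$.
\end{theorem}

We obtain $g$ as a limit of real trigonometric polynomials $g_n$, and $S$
as a limit of compositions $\psi_n(g_n)$, where the supports of the
functions $\psi_n$ shrink to the point $0$. At each step we add a lacunary
sum to $g_n$, and replace the outer part of $\psi_n$ by a combination of
its translates lying nearer to $0$. The error of this replacement is
bounded by the $m$-th power of one elementary inequality,
\eqref{eq:basic} below.

Several ingredients are borrowed. Estimating $\psi(g)$ through the Fourier
coefficients of $e^{iug}$, for a lacunary $g$, is the method of Malliavin's
non-synthesis theorem \cite{malliavin}; see also \cite{richards}, and
\cite[p.\ 121]{kahane-salem} for Kahane's $\ell^p$ version. Averages of
lacunary cosines are standard in the Kaufman--Kahane construction (see
\cite[Chapter 1]{lev}). Two ideas come from \cite{lo:wiener}: to pay for
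an extrapolation with an exponentially small factor, and to obtain
cyclicity by perturbing trigonometric polynomials with terms whose
coefficients are small in $\ell^p$. The new step is the contraction of
supports, Lemma \ref{lemma:main}.

Section \ref{section:lemmas} collects four standard facts, with proofs.
The contraction is carried out in Section \ref{section:contraction} and
iterated in Section \ref{section:proof}. In Section \ref{section:remarks}
we show that it also gives the Helson set theorem of \cite{lo:wiener}.


\section{Preliminaries. Four lemmas.}
\label{section:lemmas}

\subsection{Notation}
We write $A_p$ for the space of distributions $S$ on $\T$ with finite norm
$\|S\|_{A_p}=\|\ft{S}\|_{\ell^p}$. This norm does not increase with $p$.
The space $A=A_1$ is the Wiener algebra, and $A_2=L^2(dt/2\pi)$. For
$f\in A$ the product $fS$ is defined by convolving the coefficients, so that
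\[
\|fS\|_{A_p}\leq\|f\|_A\,\|S\|_{A_p}.
\]

\subsection{Cyclic vectors}
Say that $f\in A$ is \emph{cyclic in $A_p$} if its products with
trigonometric polynomials are dense in $A_p$. For $f=\ft{\cc}$ this just
means that $\cc$ is cyclic in $\ell^p(\Z)$. Let $1<p<\infty$ and
$q=p/(p-1)$. An element $S$ of the dual space $A_q$ annihilates all these
products exactly when $fS=0$. Hence
\begin{equation}
\label{eq:duality}
\text{$f$ is cyclic in $A_p$}\iff
\text{multiplication by $f$ is injective on $A_q$.}
\end{equation}
The next lemma is classical, see \cite{beurling, pollard, herz}.

\begin{lemma}
\label{lemma:cyclic}
Let $1<p\leq2$ and $q=p/(p-1)$.
\begin{enumerate}
\item[(i)]
Every non-zero trigonometric polynomial is cyclic in $A_p$.
\item[(ii)]
Let $\sum|\ft{f}(n)|\,|n|^\eps<\infty$ for some $\eps>0$. If $f$ vanishes
on the support of a non-zero $S\in A_q$, then $f$ is not cyclic in $A_p$.
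\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:duality} and factorization, it suffices to treat
$e^{it}-\lambda$ with $\lambda\neq0$. If $(e^{it}-\lambda)S=0$ then
$\ft{S}(n)=\lambda^{-n}\ft{S}(0)$, and this sequence lies in $\ell^q(\Z)$
only if it is zero.

(ii) We may take $\eps\leq1$. Then $f$ is H\"older of order $\eps$, so
$|f|=O(\delta^\eps)$ on the closed $\delta$-neighborhood of $\supp S$. Let
$S_\delta=S*\chi_\delta$, where $\chi_\delta$ is $\pi/\delta$ times the
indicator of $[-\delta,\delta]$. Then $S_\delta$ is supported in this
neighborhood, and
\[
\|S_\delta\|_{L^2}\leq\|S\|_{A_\infty}\|\chi_\delta\|_{L^2}=O(\delta^{-1/2}).
\]
Also $S_\delta\to S$ in $A_q$ as $\delta\to0$, by dominated convergence.
For an integer $k>1/(2\eps)$,
\[
\|f^kS_\delta\|_{A_q}\leq\|f^kS_\delta\|_{L^2}=O(\delta^{k\eps-1/2})\to0 .
\]
Thus $f^kS=0$, and multiplication by $f$ cannot be injective on $A_q$.
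\end{proof}

\subsection{An auxiliary polynomial}
We need a polynomial without low powers which is very close to $1$ near
$z=1$. It comes from the familiar device of cutting a binomial expansion
in half.

\begin{lemma}
\label{lemma:polynomial}
For each $m\geq1$ there is a real polynomial
$Q(z)=\sum_{k=m}^{2m}b_kz^k$ with
\[
|1-Q(z)|\leq\big(8\,|1-z|\big)^m,\qquad|z|=1.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the sum of the terms with $j\leq m$ in the identity
\[
1=\sum_{j=0}^{2m}\binom{2m}{j}(1-z)^jz^{2m-j}.
\]
In the remaining terms $|1-z|^j\leq2^m|1-z|^m$, and their binomial
coefficients add up to at most $4^m$.
\end{proof}

\subsection{Exponentials}
For $q>2$ and any real continuous function $h$,
\begin{equation}
\label{eq:unimodular}
\|e^{ih}\|_{A_q}\leq\|e^{ih}\|_{L^2}=1.
\end{equation}
The strict inequality $q>2$ matters only in the next lemma, which expresses
the uniform decay of Bessel functions.

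\begin{lemma}
\label{lemma:decay}
If $q>2$, then $\omega(v):=\|e^{iv\cos t}\|_{A_q}\to0$ as $v\to\pm\infty$.
\end{lemma}

\begin{proof}
Let $F(t)=e^{iv\cos t}$. The numbers $|\ft{F}(n)|^2$ are the Fourier
coefficients of
\[
R(s)=\int_\T F(t+s)\,\overline{F(t)}\,\frac{dt}{2\pi}
=\frac1\pi\int_{-1}^{1}e^{-2ivx\sin(s/2)}\,\frac{dx}{\sqrt{1-x^2}} .
\]
Here $|R|\leq1$, and $R(s)\to0$ for each $0<s<2\pi$ by the
Riemann--Lebesgue lemma. So $\sup_n|\ft{F}(n)|^2\leq\|R\|_{L^1}\to0$.
Since $\sum|\ft{F}(n)|^2=1$, we get
$\omega(v)^q\leq\sup_n|\ft{F}(n)|^{q-2}\to0$.
\end{proof}

\subsection{Lacunary products}
The $A_q$ norm is asymptotically multiplicative on widely separated scales
(compare \cite{hirschman-katznelson}).

\begin{lemma}
\label{lemma:product}
Let $F_0,\dots,F_m\in A$ and $q\geq1$. As the integer $\nu$ tends to
infinity,
\[
\Big\|\prod_{j=0}^{m}F_j(\nu^jt)\Big\|_{A_q}\longrightarrow
\prod_{j=0}^{m}\|F_j\|_{A_q}.
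\]
\end{lemma}

\begin{proof}
If the $F_j$ are trigonometric polynomials of degree less than $\nu/2$, the
two sides are equal, because the frequencies $\sum k_j\nu^j$ with
$|k_j|<\nu/2$ are distinct. In general, approximate each $F_j$ in $A$ by
trigonometric polynomials. The substitution $t\mapsto\nu^jt$ preserves the
norm of the algebra $A$, so the product is approximated in $A$, and hence
in $A_q$, uniformly in $\nu$.
\end{proof}


\section{Lacunary sums and contraction of supports}
\label{section:contraction}

The whole construction rests on the following lemma.

\begin{lemma}
\label{lemma:main}
For each $q>2$ there is a constant $M=M(q)$ with the following property.
Let $d,\eps>0$ and $p>1$. Let $g$ be a real trigonometric polynomial, and
let $\psi\in C^\infty(\R)$ be supported in $[0,4d]$. Then there are a real
trigonometric polynomial $X$ and a function $\psi^*\in C^\infty(\R)$,
supported in $[0,3d]$, such that
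\begin{enumerate}
\item[(i)]
$\ft{X}(0)=0$, \ $\|X\|_A\leq Md$, \ $\|X\|_{A_p}<\eps$;
\item[(ii)]
$\|\psi^*(g+X)-\psi(g)\|_{A_q}<\eps$.
\end{enumerate}
\end{lemma}

\subsection{The constant}
By Lemma \ref{lemma:decay} we can choose $M>0$ so that $\omega(v)\leq1/32$
for $|v|\geq M/16$. Then
\begin{equation}
\label{eq:basic}
8\,|1-e^{iv}|\;\omega(Mv)\leq\tfrac12,\qquad v\in\R.
\end{equation}
Indeed, for $|v|\leq1/16$ use $|1-e^{iv}|\leq|v|$ and $\omega\leq1$.
For the other $v$ use $|1-e^{iv}|\leq2$ and $\omega(Mv)\leq1/32$.

\subsection{The functions}
For integers $m\geq1$ and $\nu\geq2$, to be fixed below, put
\[
X(t)=\frac{Md}{m}\sum_{j=1}^{m}\cos\nu^jt .
\]
It has mean zero and $2m$ non-zero Fourier coefficients, all equal to
$Md/(2m)$. So, whatever $\nu$ is,
\begin{equation}
\label{eq:norms}
\|X\|_{A_r}=Md\,(2m)^{1/r-1},\qquad r\geq1.
\end{equation}
Split $\psi=\alpha+\beta$, where $\alpha$ and $\beta$ are smooth and
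supported in $[0,3d]$ and $[2d,4d]$ respectively. With the coefficients
$b_k$ of Lemma \ref{lemma:polynomial}, put
\[
\psi^*(x)=\alpha(x)+\sum_{k=m}^{2m}b_k\,\beta\Big(x+\frac{kd}{m}\Big).
\]
Each copy of $\beta$ is moved to the left by a distance between $d$ and
$2d$. Hence $\psi^*$ is supported in $[0,3d]$.

\subsection{Proof of Lemma \ref{lemma:main}}
First, by \eqref{eq:norms} with $r=2$,
\begin{equation}
\label{eq:first}
\|\psi(g+X)-\psi(g)\|_{A_q}\leq\|\psi(g+X)-\psi(g)\|_{L^2}
\leq\|\psi'\|_\infty\,\frac{Md}{\sqrt{2m}} .
\end{equation}
Next, write $\beta(x)=\int_\R B(u)e^{iux}\,du$, where $B\in L^1(\R)$ does
not depend on $m$ or $\nu$. With the abbreviation $v=ud/m$ we have
\[
\psi(x)-\psi^*(x)=\int_\R B(u)\,\big(1-Q(e^{iv})\big)\,e^{iux}\,du .
\]
Substitute $x=g(t)+X(t)$. Minkowski's inequality and Lemma
\ref{lemma:polynomial} give
\[
\|\psi(g+X)-\psi^*(g+X)\|_{A_q}\leq
\int_\R|B(u)|\,\big(8\,|1-e^{iv}|\big)^m\,\|e^{iu(g+X)}\|_{A_q}\,du .
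\]
Keep $m$ fixed and let $\nu\to\infty$. The norm under the integral is at
most $1$, by \eqref{eq:unimodular}. Since
\[
e^{iu(g(t)+X(t))}=e^{iug(t)}\prod_{j=1}^{m}e^{iMv\cos\nu^jt},
\]
Lemma \ref{lemma:product} shows that for each $u$ this norm tends to
$\|e^{iug}\|_{A_q}\,\omega(Mv)^m\leq\omega(Mv)^m$. By dominated
convergence, with majorant $16^m|B|$, and by \eqref{eq:basic},
\begin{equation}
\label{eq:second}
\limsup_{\nu\to\infty}\|\psi(g+X)-\psi^*(g+X)\|_{A_q}
\leq2^{-m}\int_\R|B(u)|\,du .
\end{equation}

Now fix $m$ so large that $Md\,(2m)^{1/p-1}<\eps$ and the right hand sides
of \eqref{eq:first} and \eqref{eq:second} are less than $\eps/2$. Then (i)
holds by \eqref{eq:norms}, and (ii) holds for all large $\nu$. \qed


\section{Cyclic vectors and distributions}
\label{section:proof}

\subsection{Proof of Theorem \ref{thm:construction}}
For $n\geq0$ let $d_n=(3/4)^n$ and $p_n=1+2^{-n}$. Choose $q_n>2$ tending
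to $2$ so slowly that $M(q_n)\leq n$ for all large $n$; it is enough to
repeat each of the values $2+1/k$ sufficiently many times. Then
$\sum M(q_n)\,d_n<\infty$.

We define real trigonometric polynomials $g_n$ with mean $2$, and smooth
functions $\psi_n$ supported in $[0,4d_n]$. Start with $g_0=2$ and any such
$\psi_0$ with $\psi_0(2)=1$. Given $g_n$ and $\psi_n$, use Lemma
\ref{lemma:cyclic}(i) to find a trigonometric polynomial $P_n$ with
\[
\|1-P_n\,g_n\|_{A_{p_n}}<2^{-n}.
\]
Apply Lemma \ref{lemma:main} to $g_n$ and $\psi_n$, with the parameters
$q_n$, $d_n$, $p_n$ and
\[
\eps_n=2^{-n-2}\big/\max\{1,\|P_0\|_A,\dots,\|P_n\|_A\}.
\]
It provides $X_n$ and $\psi_n^*$. Since $3d_n=4d_{n+1}$, we may set
$g_{n+1}=g_n+X_n$ and $\psi_{n+1}=\psi_n^*$.

\subsubsection*{The cyclic vector}
As $\|X_n\|_A\leq M(q_n)\,d_n$, the $g_n$ converge in $A$ to a function
$g$. For $j\geq n$ we have $p_j\leq p_n$, so $\|X_j\|_{A_{p_n}}<\eps_j$.
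Therefore
\[
\|1-P_n\,g\|_{A_{p_n}}\leq2^{-n}+\|P_n\|_A\sum_{j\geq n}\eps_j\leq2^{1-n}.
\]
Thus $P_n\,g\to1$ in $A_p$ for each $1<p<\infty$, and so $PP_n\,g\to P$ for
every trigonometric polynomial $P$. Hence $g$ is cyclic in $A_p$, that is,
$\cc=\{\ft{g}(n)\}$ is cyclic in $\ell^p(\Z)$.

\subsubsection*{The distribution}
The smooth functions $S_n=\psi_n(g_n)$ satisfy
\[
S_0=1,\qquad\|S_{n+1}-S_n\|_{A_{q_n}}<2^{-n-2}.
\]
Since $q_n\to2$, they converge to a distribution $S$ in every $A_q$, $q>2$.
It is not zero, because $|\ft{S}(0)-1|\leq\sum2^{-n-2}=1/2$. Finally, let
$J$ be a closed arc on which $g$ has no zeros. As $g_n\to g$ uniformly and
$d_n\to0$, for all large $n$ we have $|g_n|>4d_n$ on $J$, and so $S_n=0$ on
$J$. Hence $S$ is supported in the zero set of $g$. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
Take $\cc$, $g$ and $S$ from Theorem \ref{thm:construction}, and let $K$ be
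the zero set of $g$. For any $1<p<2$, the vector $\cc$ gives (b), and Lemma
\ref{lemma:cyclic}(ii) applied to $S$ gives (a). For the corollary, pair
$\cc$ with the sequence of Fourier coefficients of a $C^\infty$ function
whose zero set is exactly $K$. \qed


\section{Remarks}
\label{section:remarks}

\subsection{}
Any measure $\mu$ on $K$ satisfies $g\mu=0$. By \eqref{eq:duality}, it
cannot belong to any $A_q$, $q<\infty$, unless it is zero. So the single set
$K$ exhibits Piatetski-Shapiro's phenomenon in $\ell^q$, in the sense of
\cite{lo:piatetski}, for all $2<q<\infty$.

\subsection{}
Lemma \ref{lemma:main} also gives \cite[Theorem 3]{lo:wiener}: for each
$q>2$, some Helson set supports a non-zero element of $A_q$. A compact set
$E$ is a Helson set if every continuous function on $E$ extends to an
element of $A$.

Let $\eps>0$, and let $h$ be a real trigonometric polynomial with
$|h|\leq1$. Start from $g_0=h+2$ and a smooth $\psi_0$, supported in $[0,4]$
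and equal to $1$ on $[1,3]$. Apply the lemma ten times, with
$d=d_0,\dots,d_9$ and error $\eps/10$. Since $4d_{10}<1/4$, the functions
$f=\psi_{10}(g_{10})$ and $P=h-g_{10}$ satisfy
\[
\|1-f\|_{A_q}<\eps,\qquad\|P\|_A\leq2+4M,\qquad
|h-P|\leq\tfrac14\ \text{ on }\supp f .
\]
We finish with an infinite product, as in \cite[Section 4]{lo:wiener}. Let
$h$ run through a sequence $h_1,h_2,\dots$ dense in the unit ball of real
$C(\T)$, and choose the corresponding $f_j$ so that
\[
\|f_1\cdots f_{j-1}\|_A\,\|1-f_j\|_{A_q}<2^{-j-1}.
\]
Then $\prod f_j$ converges in $A_q$. The limit is within $1/2$ of $1$, so it
is not zero, and it is supported in $E=\bigcap\supp f_j$. Every real
$h\in C(E)$ with $|h|\leq1$ is within $1/2$, uniformly on $E$, of a real $P$
with $\|P\|_A\leq2+4M$. Repeating this for the remainders and summing a
geometric series, we extend $h$ to an element of $A$.

\subsection{}
The counterpart of the theorem for $L^p(\R)$ is derived in
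\cite[Section 6]{lo:wiener} from the statement of Theorem \ref{thm:main}.
That derivation applies to our set $K$ without change.


\end{document}
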